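# A short pathwise proof of the Bender–Parczewski theorem on discrete Wick approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Parczewski proved that discrete Wick power series of a fractional random walk, and the associated Wick–Euler schemes, converge weakly to Wick power series of fractional Brownian motion with Hurst parameter $H>1/2$. We prove both statements at once by a short argument. The generating function of the Euler scheme is exactly an average of ordinary products, in which the increments of the walk carry independent complex weights with moments $1,1,0,0,\dots$. Expanding the logarithm shows that each scheme is uniformly close to a continuous function of time and the position of the walk. The continuous mapping theorem finishes the proof.

## 1. The theorem

Fix $H\in(1/2,1)$ and let $B^H$ be a fractional Brownian motion on $[0,1]$. Its Molchan–Golosov kernel is

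$$K_t(s)=\mathbf 1_{\{s<t\}}\,c_H\,(H-\tfrac12)\,s^{1/2-H}\int_s^t u^{H-1/2}(u-s)^{H-3/2}\,du,$$

where $c_H>0$ is the usual normalizing constant. Clearly $K_0=0$, and $K_t(s)$ is nondecreasing in $t$. The only other property we use is that the kernel represents $B^H$ [10]. That is, in $L^2[0,1]$,

$$\langle K_s,K_t\rangle=\mathbf E[B^H_sB^H_t],\qquad\text{so that}\qquad \|K_t-K_s\|=|t-s|^H. \tag{1}$$

For complex vectors, $u\cdot v=\sum_i u_iv_i$ is the bilinear product and $|u|$ is the Euclidean norm.

**The walk.** Let $\xi=(\xi_1,\dots,\xi_n)$ be independent uniform signs. Put $t_n=\lfloor nt\rfloor/n$ and $I_i=((i-1)/n,i/n]$. Sottinen's walk [13] is

$$B^n_t=b_t\cdot\xi,\qquad b_{t,i}=\sqrt n\int_{I_i}K_{t_n}(s)\,ds .$$

Its increments are $\Delta_j=d_j\cdot\xi$, where $d_j=b_{j/n}-b_{(j-1)/n}$. We often suppress the dependence on $n$.

**Discrete Wick products.** The monomials $\xi_S=\prod_{i\in S}\xi_i$ form a basis of the complex functions on $\{-1,1\}^n$. The discrete Wick product is the bilinear product given by $\xi_S\diamond\xi_T=\xi_{S\cup T}$ if $S\cap T=\emptyset$, and $\xi_S\diamond\xi_T=0$ otherwise. It is commutative and associative. The Wick–Euler scheme is defined by $U^0_l=1$ and, for $k\ge1$,

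$$U^k_0=0,\qquad U^k_l=U^k_{l-1}+k\,U^{k-1}_{l-1}\diamond\Delta_l\quad(1\le l\le n). \tag{2}$$

**Gaussian Wick powers.** These are the Hermite polynomials $(B^H_t)^{\diamond k}=h_k(t,B^H_t)$, where

$$g(t,x,z):=\exp\big(zx-\tfrac12z^2t^{2H}\big)=\sum_{k\ge0}h_k(t,x)\frac{z^k}{k!}.$$

**Theorem.** *Let $a_{n,k}\in\mathbb R^m$ satisfy $|a_{n,k}|\le LC^k$ for constants $L,C$, and suppose that $a_{n,k}\to a_k$ as $n\to\infty$ for each $k\ge0$. Put*

$$Y^n_t=\sum_{k=0}^n\frac{a_{n,k}}{k!}V^k_t,\qquad F(t,x)=\sum_{k\ge0}\frac{a_k}{k!}h_k(t,x),$$

*where either*

$$\text{(P)}\quad V^k_t=(B^n_t)^{\diamond k}\qquad\text{or}\qquad\text{(E)}\quad V^k_t=U^k_{\lfloor nt\rfloor}.$$

*Then $F$ is continuous, and*

$$\sup_{0\le t\le1}\big|Y^n_t-F(t,B^n_t)\big|\longrightarrow0\quad\text{in probability}. \tag{3}$$

*Moreover, in the Skorokhod space $D([0,1],\mathbb R^m)$,*

$$Y^n\ \Longrightarrow\ \sum_{k\ge0}\frac{a_k}{k!}(B^H)^{\diamond k}. \tag{4}$$

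For $m=L=1$, statement (4) in cases (P) and (E) is Theorem 1 and Theorem 2 of Bender and Parczewski [2], respectively. Their Theorems 3 and 4, on linear equations, are deduced in Section 5.

## 2. Previous work and what is new

Sottinen [13] proved that $B^n\Rightarrow B^H$. By taking logarithms, he also proved that the ordinary products $\prod_{j\le nt}(1+\Delta_j)$ converge to $\exp(B^H_t)$. Bender and Elliott [4] conjectured the analogue for Wick products, and Bender and Parczewski [2] proved it.

As explained in [2], logarithms do not turn discrete Wick products into sums. The proof there (Sections 4–6, with seven propositions, two lemmas and two auxiliary theorems) therefore works degree by degree. It uses:

- explicit Walsh expansions, with a count of non-injective maps to compare (E) with (P);
- an approximate Hermite recursion and an induction on the degree;
- a truncation argument for the series;
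- increment estimates for every Wick power, followed by a tightness argument for each scheme.

Parczewski later obtained multivariate Wick limit theorems, including correlated geometric fractional Brownian motions with arbitrary Hurst parameters [11, 12]. According to their abstracts, these papers also work through Hermite recursions or chaos expansions. Bender and Parczewski [3] gave general criteria for $L^2$-convergence in terms of discrete $S$-transforms and chaos coefficients. Those criteria do not by themselves give tightness in the Skorokhod space. The most direct earlier proof of the full theorem that I know is the one in [2].

**What is new** here is the proof, in particular the exact formula (6) for the Euler scheme and the pathwise estimate (7). Formula (6) makes the logarithm usable after all, and it removes all four components listed above. Tightness is checked only for the walk itself. The argument also gives the uniform approximation (3). It does not reproduce the auxiliary $L^2$ bounds of [2], which it does not need.

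Several ingredients have precedents. The product form of a discrete Wick exponential and the expansion of its logarithm are standard; see [3, Section 2]. Complex integration is a classical tool for symmetric polynomials of random signs [9]. Removing repeated indices by averaging over random signs or phases is the idea behind Glynn's formula for the permanent [7] and its variants [1]. The moment sequence $1,1,0,0,\dots$ is known in umbral calculus as the singleton umbra [6].

## 3. The walk

The following facts are known, and (c) is Sottinen's theorem. We include a proof so that the paper rests only on (1) and textbook results.

**Lemma.**

*(a) The coordinates of $d_j$ are nonnegative, $|d_j|\le n^{-H}$, and $|b_t|\le1$.*

*(b) $\displaystyle \varepsilon_n:=n^{1/2-H}+\max_{t,i}b_{t,i}+\sup_t\big||b_t|^2-t^{2H}\big|\longrightarrow0$.*

*(c) $B^n\Rightarrow B^H$ in $D[0,1]$.*

*Proof.* Let $\Pi_n$ be the orthogonal projection of $L^2[0,1]$ onto the span of the orthonormal functions $\sqrt n\,\mathbf 1_{I_i}$. Then $b_t$ is the coordinate vector of $\Pi_nK_{t_n}$. Hence $|b_t-b_s|\le|t_n-s_n|^H$ by (1). Together with $b_0=0$ and the monotonicity of the kernel, this gives (a).

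The contractions $\Pi_n$ converge strongly to the identity, hence uniformly on the compact set $\{K_t:0\le t\le1\}$. Since $\|K_{t_n}-K_t\|\le n^{-H}$, it follows that $b_s\cdot b_t\to\mathbf E[B^H_sB^H_t]$ uniformly in $s,t$. By Cauchy–Schwarz, $\max_{t,i}b_{t,i}^2\le\max_i\int_{I_i}K_1^2\to0$. This gives (b).

Thus any fixed linear combination of values of $B^n$ has the form $u\cdot\xi$, where $\max_i|u_i|\to0$ and $|u|^2$ tends to the variance $\sigma^2$ of the same combination for $B^H$. Its characteristic function $\prod_i\cos(\lambda u_i)$ tends to $e^{-\lambda^2\sigma^2/2}$. So the finite-dimensional distributions converge. For $r\le s\le t$, Cauchy–Schwarz gives

$$\mathbf E\big[|B^n_s-B^n_r|\,|B^n_t-B^n_s|\big]\le(s_n-r_n)^H(t_n-s_n)^H\le\big(2(t-r)\big)^{2H}.$$

Indeed, the middle term vanishes if $t-r<1/n$, and otherwise $t_n-r_n\le2(t-r)$. A bound of this form with exponent greater than $1$, together with finite-dimensional convergence to a continuous process, implies weak convergence in $D[0,1]$ [5, Theorem 13.5]. ∎

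## 4. Proof of the theorem

In both cases $V^k_t=0$ for $k>n$. We study the polynomial

$$G_t(z)=\sum_{k=0}^nV^k_t\frac{z^k}{k!},\qquad z\in\mathbb C.$$

Write $l=\lfloor nt\rfloor$ and $b=b_t=\sum_{j\le l}d_j$.

### Step 1. $G_t$ is an average of ordinary products

For a linear form $X=u\cdot\xi$ with $u\in\mathbb C^n$, the sum $\exp^\diamond X=\sum_kX^{\diamond k}/k!$ is finite. The binomial theorem gives $\exp^\diamond(X+X')=\exp^\diamond X\diamond\exp^\diamond X'$. Since $\xi_i\diamond\xi_i=0$, we obtain

$$\exp^\diamond(u\cdot\xi)=(1+u_1\xi_1)\diamond\cdots\diamond(1+u_n\xi_n)=\prod_{i=1}^n(1+u_i\xi_i). \tag{5}$$

In case (P), $G_t(z)=\exp^\diamond(z\,b\cdot\xi)$ is already such a product.

In case (E), multiplying (2) by $z^k/k!$, summing over $k$ and iterating gives

$$G_t(z)=(1+z\Delta_1)\diamond\cdots\diamond(1+z\Delta_l).$$

On an auxiliary probability space, let $\theta_1,\dots,\theta_n$ be independent with density $(1+\cos\theta)/2\pi$ on $[0,2\pi]$, and put $\eta_j=2e^{\mathrm i\theta_j}$. Write $\mathbf E_\eta$ for the average over these weights, with $\xi$ held fixed. Direct integration gives

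$$\mathbf E_\eta\,\eta_j=1,\qquad \mathbf E_\eta\,\eta_j^k=0\quad(k\ge2).$$

Therefore $1+z\Delta_j=\mathbf E_\eta\exp^\diamond(z\eta_j\Delta_j)$. By independence of the weights and bilinearity of $\diamond$,

$$G_t(z)=\mathbf E_\eta\exp^\diamond\Big(z\sum_{j\le l}\eta_j\Delta_j\Big).$$

By (5), for every value of $\xi$,

$$\boxed{\;G_t(z)=\mathbf E_\eta\prod_{i=1}^n(1+zc_i\xi_i),\qquad c=\sum_{j\le l}\eta_jd_j.\;} \tag{6}$$

Formula (6) also holds in case (P), with $\eta_j\equiv1$. We now treat the two cases together. We use only that the weights are independent, with

$$\mathbf E_\eta\,\eta_j=1,\qquad|\eta_j|\le2,\qquad\text{and hence}\qquad\mathbf E_\eta|\eta_j-1|^2\le3 .$$

### Step 2. Take logarithms

Fix $R>\max(C,1)$. Constants in $O(\cdot)$ will depend only on $R$. Put $q_n=(\sum_{j\le n}\Delta_j^2)^{1/2}$. By the Lemma,

$$\mathbf E\,q_n^2=\sum_{j\le n}|d_j|^2\le n^{1-2H}\le\varepsilon_n^2,$$

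so $\varepsilon_n+q_n\to0$ in probability. We claim that for every $\xi$ with $\varepsilon_n+q_n\le1/(6R)$,

$$G_t(z)=g(t,B^n_t,z)\,\big(1+O(\varepsilon_n+q_n)\big)\qquad(0\le t\le1,\ |z|\le R). \tag{7}$$

The $d_j$ have nonnegative coordinates, so $|c_i|\le2b_{t,i}\le2\varepsilon_n$. Consequently

$$|zc_i|\le\tfrac13,\qquad \sum_i|c_i|^3\le8\varepsilon_n,\qquad|c\pm b|\le3 .$$

Using $\log(1+w)=w-w^2/2+O(|w|^3)$ for $|w|\le1/3$, and $\xi_i^2=1$, we get

$$\prod_i(1+zc_i\xi_i)=\exp\big(z\,c\cdot\xi-\tfrac12z^2\,c\cdot c+O(\varepsilon_n)\big).$$

Here $c\cdot\xi=B^n_t+M$, where $M=\sum_{j\le l}(\eta_j-1)\Delta_j$. Also

$$c\cdot c=|b|^2+(c-b)\cdot(c+b)=t^{2H}+O(\varepsilon_n+|c-b|).$$

Thus (6) becomes

$$G_t(z)=g(t,B^n_t,z)\,\mathbf E_\eta e^W,\qquad W=zM+O(\varepsilon_n+|c-b|).$$

It remains to show that $\mathbf E_\eta e^W$ is close to $1$. Let $\|\cdot\|_\eta$ denote the $L^2$ norm over the weights.

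First, $M$ and $c-b=\sum_{j\le l}(\eta_j-1)d_j$ are sums of independent centered terms. Hence

$$\mathbf E_\eta|M|^2\le3q_n^2,\qquad\mathbf E_\eta|c-b|^2\le3\sum_j|d_j|^2\le3\varepsilon_n^2,$$

and so $\|W\|_\eta=O(\varepsilon_n+q_n)$.

Second, the variables $Z_j=2\operatorname{Re}\big(z(\eta_j-1)\Delta_j\big)$ are independent and centered, with $|Z_j|\le6R|\Delta_j|\le1$. Since $e^x\le1+x+x^2$ on $[-1,1]$,

$$\mathbf E_\eta|e^{zM}|^2=\prod_{j\le l}\mathbf E_\eta e^{Z_j}\le\prod_{j\le l}(1+36R^2\Delta_j^2)\le e^{36R^2q_n^2}\le e .$$

As $W-zM=O(1)$, this gives $\|e^W\|_\eta=O(1)$.

Finally, $|e^w-1|=\big|w\int_0^1e^{sw}ds\big|\le|w|(1+|e^w|)$ for complex $w$. By Cauchy–Schwarz,

$$|\mathbf E_\eta e^W-1|\le\|W\|_\eta\big(1+\|e^W\|_\eta\big)=O(\varepsilon_n+q_n).$$

This proves (7).

### Step 3. Integrate over a circle

Let $\nu$ be the uniform probability measure on the circle $|z|=R$, and put

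$$\alpha_n(z)=\sum_{k\ge0}a_{n,k}z^{-k},\qquad\alpha(z)=\sum_{k\ge0}a_kz^{-k}.$$

On the circle these series are dominated by $\sum_kL(C/R)^k<\infty$. Hence the $\alpha_n$ are uniformly bounded there and converge uniformly to $\alpha$. Termwise integration gives

$$Y^n_t=\int\alpha_n(z)\,G_t(z)\,\nu(dz),\qquad F(t,x)=\int\alpha(z)\,g(t,x,z)\,\nu(dz).$$

In particular, the series defining $F$ converges and $F$ is continuous. On the event $\varepsilon_n+q_n\le1/(6R)$, whose probability tends to $1$, estimate (7) yields

$$\sup_t|Y^n_t-F(t,B^n_t)|\le e^{R\sup_t|B^n_t|+R^2/2}\Big(\sup_{|z|=R}|\alpha_n-\alpha|+O(\varepsilon_n+q_n)\sup_{|z|=R}|\alpha_n|\Big).$$

The first factor is bounded in probability by part (c) of the Lemma, and the second tends to $0$ in probability. This proves (3).

The map $x\mapsto(F(t,x_t))_{t\in[0,1]}$ between Skorokhod spaces is continuous at every continuous path, because Skorokhod convergence to such a path is uniform. By part (c) and the continuous mapping theorem,

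$$F(\cdot,B^n_\cdot)\ \Longrightarrow\ F(\cdot,B^H_\cdot)=\sum_{k\ge0}\frac{a_k}{k!}(B^H)^{\diamond k}.$$

The Skorokhod distance is at most the uniform distance. So (3) and Slutsky's theorem [5, Theorem 3.1] give (4). ∎

## 5. Linear Wick equations

**Corollary.** *Let $A$ be a real $m\times m$ matrix, $\mu\in\mathbb R$ and $x_0\in\mathbb R^m$. Define*

$$X^n_0=x_0,\qquad X^n_l=\Big(1+\frac\mu n\Big)X^n_{l-1}+(AX^n_{l-1})\diamond\Delta_l,$$

*with $\diamond$ acting coordinatewise. Then $(X^n_{\lfloor nt\rfloor})_{t\in[0,1]}$ converges weakly in $D([0,1],\mathbb R^m)$ to*

$$X_t=e^{\mu t}\sum_{k\ge0}\frac{A^kx_0}{k!}(B^H_t)^{\diamond k}=e^{\mu t}\exp\big(B^H_tA-\tfrac12t^{2H}A^2\big)x_0 .$$

*Proof.* Let $\rho_n=1+\mu/n$, which is positive for large $n$. By (2) and induction on $l$,

$$X^n_l=\rho_n^{\,l}\sum_{k=0}^n\frac{\rho_n^{-k}A^kx_0}{k!}\,U^k_l .$$

Apply case (E) with $a_{n,k}=\rho_n^{-k}A^kx_0$, and use that $\rho_n^{\lfloor nt\rfloor}\to e^{\mu t}$ uniformly on $[0,1]$. ∎

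The limit is the standard solution of the Wick–Itô equation $dX_t=\mu X_t\,dt+AX_t\,d^\diamond B^H_t$ with $X_0=x_0$; compare [8, Theorem 3.3.2] and [2, Section 2]. The case $m=1$ gives Theorem 3 of [2], which is the conjecture of Bender and Elliott. The case $m=2$, $\mu=0$ gives Theorem 4 of [2].
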